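\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nd}{\mid_*}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\title{Three-class cometric association schemes of large strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The first idempotent of a cometric association scheme places its points on a sphere, and they form a spherical design of large strength exactly when certain Krein and Sch\"onberg inequalities are tight. We study two such extremal problems for three classes. First, we determine the parameters of all linked systems of symmetric designs that meet the bound of Noda (1974): they are those of the Cameron--Seidel scheme, with a power of two replaced by an even integer. Any other system to which the bound applies, unless its designs have Menon parameters, has fewer than $2+\frac12v^{3/4}$ fibers. Second, we consider the conjecture that a spherical $3$-distance $5$-design is tight or has the parameters of a section of a tight $7$-design. Scale the three inner products to coprime integers. We prove that the conjecture holds in all sufficiently large dimensions when the pairwise greatest common divisors of these integers are bounded, as they are in both conjectured families. We do not prove the conjecture without this hypothesis.
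\end{abstract}

\section{Introduction}

We begin with two configurations. The Nordstrom--Robinson code gives eight regular simplices in $\R^{15}$ with only two inner products between vectors of different simplices. These $128$ points form a spherical $3$-design, and no ninth simplex can be added. The Leech lattice gives $891$ unit vectors in $\R^{22}$ with inner products $-\frac12,-\frac18,\frac14$, and these form a spherical $5$-design. Each configuration carries a $3$-class cometric association scheme, and each lies in an infinite family of feasible parameter sets. In both cases one would like to know whether there is any other family.

The first configuration is a \emph{linked system of symmetric designs} (LSSD), a notion due to Cameron \cite{Cam}. Van Dam \cite{vD} showed that LSSDs are the same as $3$-class $Q$-antipodal schemes. Noda \cite{Noda} bounded the number of fibers, with equality exactly when one fiber and the union of the others form a $3$-design, and Mathon \cite{Mathon} recognized this bound as the Krein condition $q^1_{11}\ge0$. Suda \cite{Suda15} showed that equality characterizes triple regularity. Kodalen \cite[Chapter 4]{Kod} proved that equality forces $4(k-\lambda)\le v$, and observed that the Cameron--Seidel schemes \cite{CS} are the only known examples.

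The second configuration is \emph{sharp}: it has $s$ inner products and strength $2s-1$. Sharp configurations meet the Levenshtein bound and are universally optimal \cite{CK}. For $s=3$, Bannai, Bannai, Xiang, Yu and Zhu \cite{BBXYZ} recorded a folklore conjecture which probably goes back to \cite{DGS}. We state it at the level of parameters, as Boyvalenkov and Safaei \cite{BS} do.

\begin{conj}
A $3$-distance $5$-design $X\subset\R^n$ with $n\ge3$ is either tight, so that $|X|=n(n+1)$, or has the parameters of a derived design of a tight $7$-design:
\begin{equation}\label{derived}
n=3\mu^2-5,\qquad |X|=\tfrac12n\mu^4,\qquad\text{inner products }\ \tfrac{-1}{\mu-1},\ \tfrac{-1}{\mu^2-1},\ \tfrac1{\mu+1}\qquad(\mu\in\Z).
\end{equation}
\end{conj}

It was verified by computer for $n\le1000$ in \cite{BS}. Lansdown, Martin, Munemasa, Suda and Tanaka \cite{LMMST} classified the examples whose scheme is also metric. Boyvalenkov, Nozaki and Safaei \cite{BNS} proved that the inner products are rational except for the icosahedron. For $n\ge4$ they are therefore a positive multiple of three integers $u_1,u_2,u_3$ with $\gcd(u_1,u_2,u_3)=1$. These integers are $-\sqrt{n+2},-1,1$ for a tight design and $-\mu-1,-1,\mu-1$ for \eqref{derived}. In both families $\gcd(u_i,u_j)\le2$ for $i\ne j$.

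Our main results are the following.

\begin{thm}\label{A}
A $3$-class $Q$-antipodal scheme has $q^1_{11}=0$ if and only if its $\mu$-heavy linked system is an
\[
LSSD(16u^2,\ 8u^2+2u,\ 4u^2+2u;\ 8u^2)
\]
for some positive integer $u$.
\end{thm}

\begin{thm}\label{B}
An optimistic $LSSD(v,k,\lambda;w)$ with $w\ge2+\frac12v^{3/4}$ has $v=4(k-\lambda)$. It therefore yields $w$ real mutually unbiased bases in $\R^v$.
\end{thm}

\begin{thm}\label{C}
For every $K$ there is an $n_0(K)$ with the following property. A $3$-distance $5$-design in $\R^n$ with $n\ge n_0(K)$ and $\gcd(u_i,u_j)\le K$ for all $i\neq j$ is tight or has parameters \eqref{derived}.
\end{thm}

Theorem \ref{C} falls short of the conjecture. It assumes a bound on the greatest common divisors, and we do not compute $n_0(K)$. The closing remark explains where the hypothesis enters.

Section 2 fixes terminology and Section 3 proves Theorems \ref{A} and \ref{B}. Section 4 proves Theorem \ref{C}. There we use the integrality of the intersection numbers to attach a cubic Thue equation to each design, and then we analyze the resulting family of equations.

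\section{Association schemes and spherical designs}

Let $E_0,\dots,E_d$ be a $Q$-polynomial ordering of the idempotents of a symmetric scheme on $X$, with Krein parameters $q^k_{ij}$, and let $n=\operatorname{rank}E_1$. Then $\frac{|X|}{n}E_1$ is the Gram matrix of unit vectors in $\R^n$ with $d$ inner products between distinct vectors. A finite subset of a sphere is a \emph{$t$-design} if every polynomial of degree at most $t$ has the same average on the subset as on the sphere.

The vectors of a cometric scheme form a $3$-design if and only if $q^1_{11}=0$. They form a $5$-design if and only if, in addition, $q^2_{12}=0$ and $q^2_{11}=2n/(n+2)$ \cite{Suda11}. The last equation is then the case of equality in the degree three condition which Kodalen derives from Sch\"onberg's theorem \cite[Chapter 3]{Kod}. Conversely, every $3$-distance $5$-design carries a $3$-class cometric scheme, and every $5$-design has at least $n(n+1)$ points \cite{DGS}.

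\section{3-class $Q$-antipodal schemes: the Noda bound}

We recall what we need from \cite[Chapter 4]{Kod}. A $3$-class $Q$-antipodal scheme has $w$ fibers of size $v$. Its nearest neighbor graph, called the \emph{$\mu$-heavy} $LSSD(v,k,\lambda;w)$, induces a symmetric $(v,k,\lambda)$ design with $1<k<v-1$ between any two fibers. With $s=\sqrt{k-\lambda}$ and $c=2k-v$ we have
\begin{equation}\label{basic}
\lambda v=k^2-s^2,\qquad c^2=v^2-4s^2(v-1),\qquad q^1_{11}=\frac{(v-2)s-(w-1)c}{ws}.
\end{equation}
If $w\ge3$, then $s$ and $\nu=k(k-s)/v$ are integers \cite{Noda}. The system is \emph{optimistic} if $c>0$. In that case $q^1_{11}\ge0$ is the Noda bound $w\le1+(v-2)s/c$.

\begin{lem}\label{param}
If $w\ge3$, there is an integer $h\equiv s\pmod2$ with $|h|<s$ and
\[
v=\frac{4s^2(s^2+h)}{s^2-h^2},\qquad c=\frac{2s\big((2h+1)s^2+h^2\big)}{s^2-h^2}.
\]
The system is optimistic if and only if $h\ge0$, and then the Noda bound reads
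\begin{equation}\label{noda}
w\le2+\frac{2s^2(s^2-1)}{(2h+1)s^2+h^2}.
\end{equation}
\end{lem}

\begin{proof}
The integer $\rho=\lambda-\nu=s(k-s)/v$ lies strictly between $0$ and $s$. Put $h=2\rho-s$, so that $c=2s+vh/s$. Substituting this in $c^2-4s^2=v(v-4s^2)$ gives $4h+vh^2/s^2=v-4s^2$. The formulas for $v$ and $c$ follow, and so does \eqref{noda}. If $h\le-1$, then $(2h+1)s^2+h^2\le h^2-s^2<0$.
\end{proof}

\begin{lem}\label{nonint}
If $0<h<s$ are integers, the right side of \eqref{noda} is not an integer.
\end{lem}

\begin{proof}
Suppose that it is. Write $s=bs_0$ and $h=bh_0$ with $\gcd(s_0,h_0)=1$, and put
\[
e=s_0^2-h_0^2,\qquad D=(2h+1)s_0^2+h_0^2=2(h+1)s_0^2-e.
\]
Note that $0<e<s_0^2$. As $D$ divides $2s_0^2(s^2-1)$ and is coprime to $s_0$, it divides $2(s^2-1)$. The identity $(2h+1)(s^2-1)=b^2D-(h+1)^2$ then shows that $D\mid2(h+1)^2$.

Let $f=\gcd(h+1,e)$, and write $h+1=fh_1$ and $e=fe_1$. The integer $D_1=D/f=2h_1s_0^2-e_1$ is coprime to $h_1$, so it divides $2f$. But $D_1\ge2s_0^2-e>e\ge f$. Hence $D_1=2f$, and $2f>fe_1$ forces $e_1=1$. This makes $D_1$ odd, a contradiction.
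\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $q^1_{11}=0$, so that $c>0$. If $w=2$, then $c=(v-2)s$ and \eqref{basic} gives $s=1$. This means $k\in\{1,v-1\}$, which is excluded. So $w\ge3$ and equality holds in \eqref{noda}. By Lemma \ref{nonint} we have $h=0$. Thus $s=2u$ is even, $v=4s^2$, $c=2s$ and $w=2s^2$. The converse follows from \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose $h\ge1$. Since $v$ is an integer, $s^2-h^2$ divides $4h^3(h+1)$. Therefore $s\le h(2h+1)$, and so $2h+1>\sqrt{2s}$. As $v>4s^2$, the bound \eqref{noda} gives
\[
w<2+\frac{2s^2}{2h+1}<2+\sqrt2\,s^{3/2}<2+\tfrac12v^{3/4}.
\]
Hence $h=0$, $v=4s^2$ and $c=2s$. An optimistic system with $c=2s$ yields $w$ real mutually unbiased bases \cite[Chapter 4]{Kod}.
\end{proof}

\section{3-class schemes of strength five}

Throughout this section $X\subset\R^n$ is a $3$-distance $5$-design with $n\ge4$ and $|X|=N$. We scale it so that the inner products between distinct vectors are the coprime integers $u_1,u_2,u_3$, and we write $a$ for the squared norm. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $u_i$, and put
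\[
\pi(u)=\prod_i(u-u_i),\qquad F=e_1e_2-3e_3=\sum_{i\ne j}u_i^2u_j,\qquad U=\frac{Na}{n},\qquad W=\frac{2Na^2}{n(n+2)}.
\]

\subsection{Parameters}

Let $\bx,\by$ be vectors of squared norm $a$ with $\bx\cdot\by=u$. By the design property, $\sum_{\bz\in X}(\bx\cdot\bz)^i(\by\cdot\bz)^j$ vanishes when $i+j\le5$ is odd. For $(i,j)=(1,1),(2,0),(2,2),(3,1)$ it equals, respectively,
\begin{equation}\label{moments}
Uu,\qquad Ua,\qquad W(u^2+\tfrac12a^2),\qquad \tfrac32Wau.
\end{equation}

\begin{lem}\label{rel}
The numbers $e_1,e_3,F$ are nonzero, and
\[
\pi(a)=-e_1W,\qquad aF=2e_1e_3,\qquad U=-e_1^2W/F.
\]
Put $T=e_3/a$ and $\kappa=-a/e_1$. Then $T>0$, $\kappa\ge1$, and
\[
F=2e_1T,\qquad e_2=(2-3\kappa)T,\qquad n+2=\frac{\kappa e_1^2}{T}=-\frac{e_1e_3}{T^2},\qquad \frac{2N}n=(n-1)\kappa+n+3.
\]
In particular $X$ is tight if and only if $\kappa=1$.
\end{lem}

\begin{proof}
For $\bx\in X$ and any $\by$ of squared norm $a$ we have $\sum_\bz\pi(\bx\cdot\bz)(\by\cdot\bz)^j=\pi(a)u^j$. Taking $j=2$ and $j=1$ and comparing coefficients gives
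\[
\pi(a)=-e_1W,\qquad e_1Wa=-2e_3U,\qquad(3a+2e_1)W=-2e_2U.
\]
Since $\pi(a)\ne0$, we have $e_1e_3\ne0$. Eliminating $U/W$ gives $aF=2e_1e_3$. The other formulas follow from $n+2=2Ua/W$ and $2N/n=2U/a=\pi(a)/e_3$. Finally $N\ge n(n+1)$ gives $\kappa\ge1$, and then $T>0$.
\end{proof}

The first part of the next lemma is the argument of Larman, Rogers and Seidel \cite{LRS}. The second part expresses the integrality of the intersection numbers.

\begin{lem}\label{integ}
Let $\varphi$ be a polynomial of degree at most $2$ taking integer values at $u_1,u_2,u_3$. Then $\varphi(a)\in\Z$. Moreover $a,W\in\Z$. With $b=u_1+u_3$, we also have
\begin{equation}\label{inter}
\frac{(u_1-u_3)\,b\,(W+Ub)}{(u_2-u_1)^2(u_2-u_3)^2}\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Let $G$ be the Gram matrix of $X$ and let $\varphi\circ(G)$ be obtained by applying $\varphi$ entrywise. Its rank is at most $n(n+3)/2<N$, so $-\varphi(a)$ is an eigenvalue of the integer matrix $\varphi\circ(G)-\varphi(a)I$. Being rational, it is an integer. Taking $\varphi(u)=u$ gives $a\in\Z$. By \eqref{moments}, $W$ is an eigenvalue of $G\circ G$, so it too is an integer.

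Now take $\varphi=(u-u_1)(u-u_3)/\big((u_2-u_1)(u_2-u_3)\big)$. By \eqref{moments}, the entry of the integer matrix $(\varphi\circ(G))^2$ at a pair with inner product $u$ is
\[
\frac{Wu^2+Ub^2u+\text{constant}}{(u_2-u_1)^2(u_2-u_3)^2}.
\]
Subtracting the values at $u_1$ and $u_3$ gives \eqref{inter}.
\end{proof}

Let $g$ be the greatest common divisor of the differences of the $u_i$. Put $d_i=(u_j-u_k)/g$ for cyclic $(i,j,k)$. These integers sum to zero and are pairwise coprime. Define
\[
\delta=d_1d_2d_3,\qquad\Delta=(d_3-d_2)(d_1-d_3)(d_2-d_1)=g^{-3}\prod_i(3u_i-e_1),
\]
\[
x=\frac{e_1^2-e_2-6T}{g^2},\qquad y=\frac{3T-e_2}{g^2}=\frac{(3\kappa+1)T}{g^2},\qquad L=\frac{e_1^2-9T}{g^3}.
\]
Then $x-y=gL$ and $x+2y=\frac12\sum d_i^2$. Clearly $y>0$. Also $x>0$, because $g^2x/T=(n+2)/\kappa+3\kappa-8$ and $n\ge4$. Expanding with $2e_1T=F$ gives
\begin{gather}
\Delta=2e_1L,\qquad \prod_{i<j}(u_i+u_j)=2e_1T(1-\kappa),\label{Delta}\\
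2e_1(x+y)=\sum_i(u_j+u_k)d_i^2,\qquad e_1x=(u_1+u_2-u_3)d_3^2-u_3d_1d_2.\label{schur}
\end{gather}
The discriminant identity $27\delta^2=4(x+2y)^3-\Delta^2$, together with $\Delta^2=4(x-y)^3+36TL^2$, becomes
\begin{equation}\label{disc}
\tfrac34\delta^2=y(x^2+xy+y^2)-TL^2,\qquad\text{where}\qquad TL^2=\frac{(x-y)^2y}{3\kappa+1}.
\end{equation}

\begin{lem}\label{Lzero}
If $L=0$, then $X$ has parameters \eqref{derived}.
\end{lem}

\begin{proof}
Here $n+2=9\kappa$, and $\Delta=0$ shows that one of the cosines $u_i/a$ is $-1/(3\kappa)$. The three cosines have sum $-1/\kappa$ and product $1/(9\kappa^2)$. So the other two are $(-1\pm\mu)/(3\kappa)$, where $\mu^2=3\kappa+1=(n+5)/3$. As $\mu$ is rational and $3\mu^2\in\Z$, it is an integer. Lemma \ref{rel} gives the value of $N$.
\end{proof}

\subsection{Local restrictions}

In this subsection $p$ is a prime and $\ord=\ord_p$.

\begin{lem}\label{e1}
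We have $e_1\mid3e_3$, and hence $2T=e_2-3e_3/e_1\in\Z$.
\end{lem}

\begin{proof}
Suppose $\ord(3e_3)<\ord e_1$. Then $\ord F=\ord(3e_3)$, so $\ord a=\ord(2e_1)-\ord3>\ord e_3$. It follows that $\ord\pi(a)=\ord e_3<\ord e_1$. This contradicts $W=-\pi(a)/e_1\in\Z$.
\end{proof}

The search in \cite{BS} left two parameter sets which needed separate treatment, with $n=341$ and $n=638$. Their triples are $(-10,-2,5)$ and $(-5,-1,2)$, and Lemma \ref{e1} excludes both.

\begin{lem}\label{local}
Let $m=\ord d_3$ and $j=\ord\gcd(u_1,u_2)$, and assume $m>3j+2\ord2$. Then $\ord e_1\le\ord2$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\ord(u_1+u_3)$ and $\ord(u_2+u_3)$ are both at least $m-\ord2$;
\item[(ii)] $\ord u_3\ge2m$.
\end{enumerate}
The same holds after any permutation of the indices.
\end{lem}

\begin{proof}
Let $o=\ord g$. Then $\ord(u_1-u_2)=o+m$, $\ord(u_1-u_3)=o$ and $\ord u_1=j$. By Lemma \ref{integ} we have $a\equiv u_1\pmod g$ and $\ord\big((a-u_1)(a-u_3)\big)\ge2o+m$. Hence $a$ is congruent to $u_1$ or to $u_3$ modulo $p^{o+m}$. We reduce $aF-2e_1e_3=0$ modulo $p^{o+m}$.

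If $a\equiv u_1$, we get $2u_1^3(u_1-u_3)\equiv0$. Thus $m\le3j+\ord2$, contrary to assumption. So $a\equiv u_3$, and we get $2u_1u_3(u_3^2-u_1^2)\equiv0$, that is,
\[
m\le\ord2+j+\ord u_3+\ord(u_1+u_3).
\]
If $j>0$, the last two terms vanish, which is impossible. So $j=0$. If $p\nmid u_3$, then (i) holds and $p\nmid e_1$.

Suppose $p\mid u_3$. Then $o=0$, $p\nmid b=u_1+u_3$, and $\ord u_3\ge m-\ord2>\ord2$. Modulo $p^{1+\ord2}$ we have
\[
F\equiv2u_1^3,\qquad e_1\equiv2u_1,\qquad F-e_1^2b\equiv-2u_1^3,
\]
so all three numbers have valuation $\ord2$. Now $a=2u_3\cdot e_1u_1u_2/F$, and the last factor is $1$ modulo $p$. Therefore $\ord\pi(a)=\ord u_3$ and $\ord W\le\ord u_3$. By Lemma \ref{rel}, $W+Ub=W(F-e_1^2b)/F$ has the same valuation as $W$. So \eqref{inter} gives $\ord W\ge2m$, and (ii) holds.
\end{proof}

\subsection{A family of Thue equations}

From now on we fix $K$ and assume $\gcd(u_i,u_j)\le K$ for $i\ne j$. In view of Lemmas \ref{rel} and \ref{Lzero}, we also assume $\kappa\ne1$ and $L\ne0$. We must show that $n$ is bounded.

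Implied constants may depend on $K$, and on any fixed polynomials under discussion. For rational $A,B$ we write $A\nd B$ if $cB\in A\Z$ for a positive integer constant $c$. We call $B$ \emph{nearly integral} if $1\nd B$. Two nearly integral numbers are \emph{nearly coprime} if they have bounded greatest common divisor after the constant denominator is cleared. Define
\[
t=\frac{4x(x+y)^2}{3\delta^2}>0,\qquad f_t(x,y)=x(x+y)^2-ty(x^2+xy+y^2).
\]
By \eqref{disc},
\begin{equation}\label{thue}
f_t(x,y)=-tTL^2.
\end{equation}

\begin{lem}\label{div}
The numbers $T,L,x,y,t$ are nearly integral, $L$ and $y$ are nearly coprime, and
\[
T\nd L,\qquad L\nd3t-4,\qquad(d_2d_3)^2\nd(u_2+u_3)^2x.
\]
The last relation holds for every labeling of the $u_i$.
\end{lem}

\begin{proof}
We first show $T\nd e_1$. Suppose $\ord T>\ord e_1$ at some prime $p$. As $e_1e_3/T^2\in\Z$, we have $\ord e_3>\ord e_1$. So $p$ divides both $e_3$ and $e_2=2T+3e_3/e_1$. Hence $p$ divides two of the $u_i$, say $u_1$ and $u_2$, and $p\nmid e_1$. Let $j=\ord\gcd(u_1,u_2)$. If $\ord u_1\ne\ord u_2$, then $\ord T\le\ord F=j$. Otherwise $2\ord T\le\ord e_3=2j$. In either case $\ord T\le j$, which proves the claim.

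Since $e_1\equiv3u_1\pmod g$, we have $\gcd(e_1,g)\mid3$. Both $2e_1L=\Delta$ and $2g^3L$ are integers, so $L$ is nearly integral. So are $x$ and $y$, because $x-y=gL$ and $x+2y\in\Z$. From $g^3L=e_1^2-9T$ and $T\nd e_1$ we get $T\nd L$.

The prime powers exactly dividing $d_i$ to which Lemma \ref{local} does not apply have product at most $4K^3$. For any other prime power $p^m$ exactly dividing $d_3$, the identities \eqref{schur} give $p^m\nd x+y$ in case (i) and $p^{2m}\nd x$ in case (ii). The losses occur only at a bounded set of primes and are bounded. The same holds for $d_1$ and $d_2$, so $\delta^2\nd x(x+y)^2$ and $t$ is nearly integral. For a prime dividing $d_2d_3$, case (i) also gives $p^m\nd u_2+u_3$. This proves the last relation.

Modulo $d_3$ we have $\Delta\equiv\pm2d_1^3$, and similarly for $d_1,d_2$. So $\Delta$, and hence $L$, is nearly coprime to $\delta$. As $x-y=gL$, equation \eqref{disc} gives $L\nd\delta^2-4y^3$, and the definition of $t$ gives $L\nd3t\delta^2-16y^3$. Thus $L$ is nearly coprime to $y$, and $L\nd(3t-4)\delta^2$. It follows that $L\nd3t-4$.
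\end{proof}

\begin{lem}\label{small}
If $t$ is bounded, then $n$ is bounded.
\end{lem}

\begin{proof}
Put $P=x-y\ne0$. If $t=4/3$, then \eqref{thue} reads $P(3P^2+11Py+12y^2)=-4P^2y/(3\kappa+1)$. The quadratic form is positive definite, so $P<0$, and $\kappa\ge1$ gives $3(P+2y)^2\le0$. This is impossible, as $P+2y=x+y>0$.

So $t\ne4/3$, and Lemma \ref{div} leaves finitely many triples $(t,L,T)$. A repeated root of $f_t(z,1)$ would be a rational critical point of
\begin{equation}\label{tz}
t(z)=\frac{z(z+1)^2}{z^2+z+1}.
\end{equation}
The critical points are the roots of $(z+1)(z^3+z^2+3z+1)$. The only rational one is $-1$, where $t=0$. Hence $f_t$ has three distinct linear factors, and by Thue's theorem \cite{Thue} equation \eqref{thue} has finitely many nearly integral solutions. Each solution determines $g$, $\kappa$ and $e_1^2$, and therefore $n$.
\end{proof}

\subsection{Large values of $t$}

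It remains to rule out a sequence of designs with $t\to\infty$. Write $M=TL^2$, so that $M\nd L^3\nd(3t-4)^3$ and $M\ll t^3$. By \eqref{disc} and \eqref{thue},
\[
\frac{x(x+y)^2}{y(x^2+xy+y^2)}=t\left(1-\frac{(x-y)^2}{(3\kappa+1)(x^2+xy+y^2)}\right),
\]
and so
\begin{equation}\label{slope}
\tfrac34t+O(1)\le x/y\le t+O(1).
\end{equation}
Let $\omega=e^{2\pi i/3}$. The roots of $f_t(z,1)$ are $\theta=t-1+O(1/t)$, $\theta'=\omega+O(1/t)$ and $\theta''=\overline{\theta'}$. Here $\theta$ is given by a convergent Laurent series in $\Q((1/t))$. From \eqref{thue} and \eqref{slope},
\begin{equation}\label{approx}
|x-\theta y|\asymp\frac{M}{ty^2}.
\end{equation}

\begin{lem}\label{Ly}
We have $|L|\ll y$.
\end{lem}

\begin{proof}
We have $|e_2|\ll\kappa T\ll g^2y\ll g^2x/t$, so $e_1^2=g^2(x+2y)+3e_2\asymp g^2x$. As $e_3=-\kappa Te_1$, the numbers $u_i/e_1$ are the roots of a cubic $z^3-z^2+O(1/t)z+O(1/t)$. Label them so that $u_1/e_1=1+O(1/t)$. The other two are then $O(t^{-1/2})$. Thus $|d_2|,|d_3|\asymp\sqrt x$ and $|u_2+u_3|\ll|e_1|/t$.

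By \eqref{Delta}, $u_2+u_3\ne0$. So the last relation of Lemma \ref{div} gives $|e_1|\gg t\sqrt x$. Since $2|e_1L|=|\Delta|\ll x^{3/2}$, we obtain $|L|\ll x/t\ll y$.
\end{proof}

Next we bound $x$ by a power of $t$. We follow the approach to parametrized Thue equations through explicit units, which goes back to Thomas \cite{Thomas}. Our element $\varepsilon$ below is a unit only away from a bounded set of primes. As in Bombieri's work on effective approximation \cite{Bom}, this is affordable because one of the logarithms is very small.

Let $\mathrm h$ denote the absolute logarithmic height. We use the following case of Waldschmidt's estimate \cite[Theorem 9.1]{Wal}, in which his parameters $B$ and $E^*$ are both taken equal to $E$.

\begin{thm}[Waldschmidt]\label{wald}
There is an absolute constant $C$ as follows. Let $\lambda_1,\lambda_2$ be $\Q$-linearly independent logarithms of elements of a number field of degree at most $6$. Let $E\ge6$ and $H_i\ge\max\{\mathrm h(e^{\lambda_i}),E|\lambda_i|,\log E\}$, and let $k$ be an integer with $|k|\le H_2$. Then
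\[
\log|\lambda_2-k\lambda_1|\ge-CH_1H_2/\log E.
\]
\end{thm}

\begin{lem}\label{poly}
We have $x\le t^{O(1)}$.
\end{lem}

\begin{proof}
Put $\gamma=x-\theta y$ and $\varepsilon=\theta^2+\theta+1\asymp t^2$. Primes denote the same expressions in $\theta'$ and $\theta''$. The numbers $\theta$ and $\theta+1$ each have norm $t$, and $t\varepsilon=\theta(\theta+1)^2$. So $\varepsilon\varepsilon'\varepsilon''=1$ and $|\varepsilon'|=\varepsilon^{-1/2}$.

Define $k$ by $\varepsilon^{k/2}\le x<\varepsilon^{(k+1)/2}$. We may assume $k\ge4$. The number $\zeta=\gamma\varepsilon^k$ satisfies $|\zeta|\ll t^4$ and $|\zeta'|=|\zeta''|\ll t$. As $t,x,y$ are nearly integral, $c^k\zeta$ is an algebraic integer for a positive integer constant $c$. Hence $\mathrm h(\zeta)\ll k+\log t$.

Siegel's identity $\gamma'(\theta-\theta'')=\gamma''(\theta-\theta')+\gamma(\theta'-\theta'')$ shows that
\[
\Xi=\frac{\gamma'(\theta-\theta'')}{\gamma''(\theta-\theta')}\qquad\text{satisfies}\qquad0<|\Xi-1|\ll t^3/x^3.
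\]
We have $\Xi=\beta\alpha^{-k}$, where
\[
\alpha=\frac{\varepsilon'}{\varepsilon''}=\frac{\theta'(\theta'+1)^2}{\theta''(\theta''+1)^2}=\omega+O(1/t),\qquad\beta=\frac{\zeta'(\theta-\theta'')}{\zeta''(\theta-\theta')}.
\]
Their heights satisfy $\mathrm h(\alpha)\ll\log t$ and $\mathrm h(\beta)\ll k+\log t$. Let $\lambda_1$ and $\Lambda$ be the principal logarithms of $\alpha^3$ and $\Xi^3$. Then $\lambda_2=\Lambda+k\lambda_1$ is a logarithm of $\beta^3$, and
\[
|\lambda_1|\ll1/t,\qquad|\lambda_2|\ll k/t,\qquad0<|\Lambda|\ll t^3/x^3.
\]

We claim that $\log|\Lambda|\ge-O(k+\log t)$. If $\lambda_1,\lambda_2$ are independent over $\Q$, this is Theorem \ref{wald} with $E=t$, $H_1\asymp\log t$ and $H_2\asymp k+\log t$. If $\lambda_1=0$, it is Liouville's inequality for $\beta^3-1$. Otherwise $\Z\lambda_1+\Z\lambda_2=\Z\lambda_0$ with $0<|\lambda_0|\le|\lambda_1|$. Then $e^{\lambda_0}\ne1$ lies in $\Q(\theta,\theta')$ and has height at most $3\mathrm h(\alpha)$. Liouville's inequality now gives $|\Lambda|\ge|\lambda_0|\ge t^{-O(1)}$.

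Comparing the two bounds on $\Lambda$ gives $k\log t\ll k+\log t$. So $k$ is bounded when $t$ is large.
\end{proof}

The remaining range is treated by a form of Runge's method.

\begin{lem}\label{pade}
Let $\xi\in\Q((1/t))$ converge for large $t$, and let $0<\eta\le1$. Suppose that $t,r,s$ are nearly integral along a sequence with $t\to\infty$, and that
\[
0<s\le t^{O(1)},\qquad s\,|r-\xi(t)s|\ll t^{-\eta}.
\]
Then along a subsequence $r/s$ is a fixed rational function of $t$.
\end{lem}

\begin{proof}
Choose $j\ge0$ with $t^{j-\eta/2}\le s<t^{j+1-\eta/2}$, and pass to a subsequence on which $j$ is constant. By linear algebra there are $A,B\in\Q[t]$ with $B\ne0$, $\deg B\le j$ and $B\xi-A=O(t^{-j-1})$. Then
\[
|Br-As|\ll t^{j-\eta}/s+st^{-j-1}\ll t^{-\eta/2}.
\]
The left side is nearly integral, so it vanishes for large $t$.
\end{proof}

\begin{lem}\label{curve}
Along a subsequence, $x/y$ is a fixed rational function of $t$.
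\end{lem}

\begin{proof}
Suppose first that $y<t^{3/4}$. Lemma \ref{Ly} gives $M\ll y^3$, so \eqref{approx} gives $|x-(t-1)y|\ll y/t\to0$. Hence $x/y=t-1$ for large $t$.

Now suppose $y\ge t^{3/4}$. At $t=4/3$ the polynomial $f_t(z,1)$ has a simple root at $z=1$, with derivative $4$. So there is $\psi\in\Q[t]$ with $\psi(4/3)=1$ such that $(3t-4)^3$ divides $f_t(\psi,1)$. Write
\[
f_t(x,y)=(x-\psi y)H+y^3f_t(\psi,1).
\]
Here $H$ is a polynomial in $t,x,y$ that is congruent to $4y^2$ modulo the ideal $(x-y,\,3t-4)$. By Lemma \ref{div}, $H$ is nearly coprime to $L$, and hence to $M$. Therefore $M\nd x-\psi y$.

Consider the two triples
\[
(\xi,r,s)=(\theta,\ x,\ y)\qquad\text{and}\qquad(\xi,r,s)=\left(\frac{\theta-\psi}{(3t-4)^3},\ \frac{x-\psi y}M,\ \frac{(3t-4)^3y}M\right).
\]
In both, $r$ and $s$ are nearly integral, and $s\le t^{O(1)}$ by Lemma \ref{poly}. By \eqref{approx}, the values of $s|r-\xi s|$ have orders $M/(ty)$ and $t^2/(My)$. Their product has order $t/y^2\le t^{-1/2}$. So Lemma \ref{pade} applies to one of the triples with $\eta=\frac14$, and either conclusion gives the result.
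\end{proof}

\begin{lem}\label{two}
The rational function in Lemma \ref{curve} is $3t/4$ or $t-1$.
\end{lem}

\begin{proof}
Write it as $A/B$ with coprime $A,B\in\Q[t]$. By \eqref{slope},
\[
A=a_0t^k+a_1t^{k-1}+\cdots,\qquad B=b_0t^{k-1}+\cdots,\qquad1\le b_0/a_0\le\tfrac43.
\]
Along our sequence $(x,y)=\ell\cdot(A(t),B(t))$, and $\ell$ is nearly integral by B\'ezout's identity for $A$ and $B$. So \eqref{thue} gives $f_t(A,B)\nd t(3t-4)^3$ for infinitely many $t$. Division with remainder then shows that $f_t(A,B)$ divides $t(3t-4)^3$ in $\Q[t]$.

Regard $t$ as the function \eqref{tz} of $z$, and put $\Gamma(z)=A(t)-zB(t)$. Its norm from $\Q(z)$ to $\Q(t)$ is $f_t(A,B)$. A finite zero of $\Gamma$ lies over $t=0$ or $t=4/3$, and it is rational because it equals $A/B$ there. So it is $0$, $-1$ or $1$. The finite poles of $\Gamma$ are $\omega$ and $\bar\omega$, each of order $k$. Thus
\[
\Gamma=c\,\frac{z^i(z+1)^j(z-1)^l}{(z^2+z+1)^k},\qquad i,j,l\ge0,\quad i+j\le1.
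\]
Near $z=\omega$ we therefore have
\[
c\,z^{i-k}(z+1)^{j-2k}(z-1)^l=\Gamma/t^k=a_0+(a_1-zb_0)/t+O(t^{-2}).
\]
The derivative of $1/t$ at $\omega$ is $\omega\sqrt{-3}$. Taking logarithmic derivatives at $\omega$ gives
\[
\frac{a_1-\omega b_0}{a_0}=\frac{(i-k)\omega+2k-j}{\sqrt{-3}}+\frac l3 .
\]
The imaginary parts give $b_0/a_0=(5k-i-2j)/3$. Hence $3\le5k-i-2j\le4$, so $k=1$ and $(i,j)$ is $(1,0)$ or $(0,1)$.

In the first case $b_0/a_0=4/3$ and $A(0)=0$, so $A/B=3t/4$. In the second case $b_0=a_0$ and $A(0)+B(0)=0$, so $A/B=t-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose $n$ is unbounded among designs with $\kappa\ne1$ and $L\ne0$. By Lemma \ref{small} there is a sequence of them with $t\to\infty$. By Lemmas \ref{curve} and \ref{two}, we may assume that $x/y=3t/4$ throughout or that $x/y=t-1$ throughout.

In the first case, the identity $f_t(3t,4)=-t(3t-4)^2$ and \eqref{thue} give $TL^2=(x-y)^2y/4$. By \eqref{disc} this means $\kappa=1$, a contradiction.

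In the second case, $f_t(t-1,1)=-t$ gives $TL^2=y^3$. Then \eqref{disc} and the definitions of $y$ and $L$ give
\[
3\kappa+1=(t-2)^2,\qquad g^2y=T(t-2)^2,\qquad e_1^2=T\big((t-2)^3+9\big),\qquad 3\delta^2=4y^3t(t-1).
\]
Hence $3t(t-1)\big((t-2)^3+9\big)$ is a rational square. This quintic has distinct roots and $t$ is nearly integral. By Siegel's theorem \cite{Sie} there are only finitely many such $t$, a contradiction.
\end{proof}

\begin{remark}
Lemmas \ref{rel} to \ref{local} hold for every $3$-distance $5$-design with $n\ge4$. The bound on $\gcd(u_i,u_j)$ is first used in Lemma \ref{div}. If a large prime $p$ divides $u_2$ exactly and $p^2$ divides $u_1$, then $t$ has a pole at $p$, and \eqref{inter} does not forbid this. A further condition excluding such primes, and their analogues for higher powers, would give the conjecture in all large dimensions.
\end{remark}

\end{document}
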